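# A short count for the character varieties of torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the E-polynomials of the $\mathrm{SL}_2(\mathbb C)$- and $\mathrm{SL}_3(\mathbb C)$-character varieties of all torus links by an elementary count over finite fields. The count replaces the stratification argument of González-Prieto, Martínez and Muñoz, and it corrects their formulas. We determine exactly when those formulas hold as printed.

## 1. Introduction

Let $n,m,d\ge1$, with $n,m$ coprime. By symmetry, assume that $m$ is odd. The torus link $K^d_{n,m}$ has group
$$\Gamma=\langle a,b,f_1,\dots,f_{d-1}\mid a^n=b^m,\ [a^n,f_i]=1\rangle$$
(Argyres–Kulkarni; see [GMM, §2]). The element $z=a^n$ is central, and $\Gamma^{\rm ab}\cong\mathbb Z^d$. Let $E_r$ be the E-polynomial of $\mathrm{Hom}(\Gamma,\mathrm{SL}_r(\mathbb C))/\!\!/\mathrm{SL}_r(\mathbb C)$, written in the variable $q=uv$.

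### Previous results

Torus knots ($d=1$) were treated by Muñoz [M] in rank 2 and by Muñoz and Porti [MP] in rank 3. Baraglia and Hekmati [BH] recovered the rank 2 E-polynomial by counting. Twisted Hopf links ($d=2$, $m=1$) were treated in [GM].

The only earlier computation of $E_2$ and $E_3$ for all $n,m,d$ that I know is that of González-Prieto, Martínez and Muñoz [GMM, Theorem 1.1]. It uses a stratification by stabilizers, auxiliary "$\lambda$-character varieties" and equivariant E-polynomials. It also imports the answers for torus knots, twisted Hopf links and free groups. The recent TQFT computation [AC] concerns representation varieties, before the quotient is taken, for $\mathrm{AGL}_1$ and $\mathrm{SL}_2$.

### The result

Put $t=q^2+q+1$. Let $\delta=1$ if $n$ is even and $\delta=0$ otherwise. The labels $H$ below name subgroups of $\mathrm{GL}_r(\mathbb F_q)$, defined in §2.

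**Table 1.**

| $r$ | $H$ | $c_H$ | $h_H$ | $\alpha_H$ | $\beta_H$ |
|---|---|---|---|---|---|
| 2 | $G_2$ | $1$ | $q^3-q$ | $q(q+1)/2$ | $0$ |
| 2 | $B_2$ | $-1$ | $q^2-q$ | $q$ | $0$ |
| 2 | $T_2$ | $1/2$ | $q-1$ | $1$ | $0$ |
| 2 | $C_2$ | $-1/2$ | $q+1$ | $0$ | $0$ |
| 3 | $G_3$ | $1$ | $q^3(q-1)^2(q+1)t$ | $q^2t$ | $q^3(q+1)t/6$ |
| 3 | $P$ and $P'$ | $-1$ each | $q^3(q-1)^2(q+1)$ | $q^2(q+2)$ | $q^3(q+1)/2$ |
| 3 | $B_3$ | $1$ | $q^3(q-1)^2$ | $3q^2$ | $q^3$ |
| 3 | $L$ | $1$ | $q(q-1)^2(q+1)$ | $t$ | $q(q+1)/2$ |
| 3 | $L'$ | $-1$ | $q(q-1)^2$ | $2q+1$ | $q$ |
| 3 | $T_3$ | $1/3$ | $(q-1)^2$ | $3$ | $1$ |
| 3 | $C_3$ | $-1/3$ | $t$ | $0$ | $0$ |

Define
$$\nu_H(j)=1+(j-1)\alpha_H+(j-1)(j-2)\beta_H,\qquad J_r=\sum_H c_H\,\nu_H(n)\,\nu_H(m)\,h_H^{\,d-2},$$
where $H$ runs over the groups listed for $r$. Define also
$$K=\tfrac12(q^2-q)\,\nu_{G_2}(m)\,(q^3-q)^{d-2}-\tfrac12(q+1)^{d-2}.$$

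**Theorem 1.** *For all $n,m,d$ as above,*
$$E_2=\tfrac12(q-1)^d+\tfrac12(q+1)^d+2J_2,$$
$$E_3=\tfrac16(q-1)^{2d}+\tfrac12(q^2-1)^d+\tfrac13t^d+(q-1)^d(J_2+\delta K)+3J_3 .$$

### What is new

**The proof.** It is contained in §2 and treats both ranks together. A fixed-point identity reduces the problem to counting solutions of $A^j=1$ in a few matrix groups. We use no result of [GMM] and no earlier computation of a character variety.

**The formulas.** The theorem of [GMM] cannot be proved as printed, because it is false whenever $n,m,d\ge2$. Its proof omits the irreducible representations whose restriction to $\langle a,b\rangle$ is not semisimple. Theorem 1 is the corrected statement, for the same full range of parameters. Write $\tilde E_2,\tilde E_3$ for the formulas in the arXiv version of [GMM, Theorem 1.1].

**Proposition 2.**

(a) *We have*
$$E_2-\tilde E_2=2(m-1)(n-1)\big((q^3-q)^{d-1}-(q^2-q)^{d-1}\big).$$
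*So $\tilde E_2$ is correct if and only if $\min(n,m,d)=1$.*

(b) *$\tilde E_3$ is correct if and only if $\min(n,m)=1$, or $d=1$ and $n$ is odd.*

This comparison is made in §3, which also checks the smallest counterexample directly. It is not needed for Theorem 1.

**Credit.** The arithmetic method is due to Hausel and Rodriguez-Villegas [HR], and was adapted to singular character varieties in [MR, BH]. Lemma 3 is a pointwise version, in ranks 2 and 3, of the Hall algebra inversion of Mozgovoy and Reineke [MR, §2]. Korthauer [Ko] extended that inversion to virtually free groups. The rescaling $(A,B)\mapsto(\gamma^mA,\gamma^nB)$ appears in [MP].

## 2. Proof of Theorem 1

Apart from textbook algebra, we use one general result. It rests on Katz's theorem [HR, Appendix].

**Counting theorem** [BH, Theorem 1.1]. *Let $\Gamma$ be finitely generated, let $F$ be a polynomial and let $M\ge1$. Suppose that, for every prime power $q\equiv1\pmod M$, there are exactly $F(q)$ isomorphism classes of semisimple $r$-dimensional representations of $\Gamma$ over $\mathbb F_q$ with trivial determinant. Then $F(q)$ is the E-polynomial of the $\mathrm{SL}_r(\mathbb C)$-character variety of $\Gamma$.*

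Fix $k=\mathbb F_q$ with $q\equiv 1\pmod{6mn}$. Write $k_r=\mathbb F_{q^r}$ and $V=k^r$, where $r\in\{2,3\}$. The groups of Table 1 are the following.

- $G_r=\mathrm{GL}_r(k)$, with upper triangular subgroup $B_r$ and diagonal subgroup $T_r$.
- $C_r=k_r^\times$, acting on $V\cong k_r$ by multiplication.
- $P$ and $P'$, the stabilizers of the line $\ell_0=\langle e_1\rangle$ and the plane $\pi_0=\langle e_1,e_2\rangle$ in $k^3$.
- The block diagonal groups $L=G_2\times k^\times$ and $L'=B_2\times k^\times$.

Each $H$ is the unit group of a subalgebra of $\mathrm{End}_kV$, and has order $(q-1)h_H$. The map $\det:H\to k^\times$ is onto, so $H$ has $h_H$ elements of determinant 1.

### 2.1. Detecting absolute irreducibility

For a representation $\rho$ of any group on $V$, let $\phi_H(\rho)$ be the number of points of $G_r/H$ fixed by the image of $\rho$.

**Lemma 3.** *The sum $\sum_Hc_H\phi_H(\rho)$ equals $1$ if $\rho$ is absolutely irreducible, and $0$ otherwise.*

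*Proof.* All subspaces and decompositions in this proof are $\rho$-invariant. Put
$$\mu(V)=\begin{cases}1-\#\text{lines}&\text{in dimension }2,\\ 1-\#\text{lines}-\#\text{planes}+\#\text{full flags}&\text{in dimension }3.\end{cases}$$
Put $\lambda=0$ if $r=2$. If $r=3$, put
$$\lambda=\phi_L-\phi_{L'}=\sum_{V=W\oplus\ell}\mu(W),$$
where $W$ is a plane and $\ell$ is a line. The sum in the lemma is then
$$\mu+\lambda+\tfrac1r(\phi_{T_r}-\phi_{C_r}).\tag{1}$$
Here $\phi_{T_r}$ counts ordered decompositions of $V$ into lines. The number $\phi_{C_r}$ counts invariant $k_r$-vector space structures on $V$, that is, $k$-algebra maps $k_r\to\mathrm{End}(\rho)$.

Suppose first that $V$ is not semisimple. Then its socle $S$ is a nonzero proper subspace, and we claim that $\mu(V)=0$.

- If $S$ is a line, it is the only line and lies in every plane. This gives $\mu(V)=0$ in both dimensions.
- If $S$ is a plane, it contains every line, and any other plane $W$ contains just one line, $W\cap S$. So $\#\text{flags}=\#\text{lines}+\#\text{planes}-1$, and again $\mu(V)=0$.

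In any decomposition $V=W\oplus\ell$ the plane $W$ is not semisimple either, so $\lambda=0$. Finally $\phi_{T_r}=\phi_{C_r}=0$ by Maschke's theorem, since $T_r$ and $C_r$ have order prime to $q$. Thus (1) vanishes.

If $V$ is semisimple, the possibilities are as follows.

| $r$ | $\mathrm{End}(\rho)$ | $\mu$ | $\lambda$ | $\phi_{T_r}$ | $\phi_{C_r}$ |
|---|---|---|---|---|---|
| 2, 3 | $k$ | $1$ | $0$ | $0$ | $0$ |
| 2, 3 | $k_r$ | $1$ | $0$ | $0$ | $r$ |
| 2 | $k\times k$ | $-1$ | $0$ | $2$ | $0$ |
| 2 | $M_2(k)$ | $-q$ | $0$ | $q^2+q$ | $q^2-q$ |
| 3 | $k\times k$ or $k_2\times k$ | $-1$ | $1$ | $0$ | $0$ |
| 3 | $k\times k\times k$ | $1$ | $-3$ | $6$ | $0$ |
| 3 | $M_2(k)\times k$ | $q$ | $-q-q(q+1)$ | $3q(q+1)$ | $0$ |
| 3 | $M_3(k)$ | $q^3$ | $-q^3t$ | $q^3(q+1)t$ | $q^3(q+1)(q-1)^2$ |

In the rows $M_r(k)$ the action is scalar, so $\phi_H=[G_r:H]$. In the row $M_2(k)\times k$ there are $q+2$ lines, $q+2$ planes and $3(q+1)$ flags. There is one decomposition $W\oplus\ell$ with $\mu(W)=-q$, and there are $q(q+1)$ with $\mu(W)=-1$. In the other rows, the invariant subspaces are just the sums of the simple summands.

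Expression (1) equals $1$ in the first row, which is the absolutely irreducible case, and $0$ in all the others. ∎

Let $\mathcal S\subset\mathrm{Hom}(\Gamma,G_r)$ be invariant under conjugation, and put $\mathcal S_H=\mathcal S\cap\mathrm{Hom}(\Gamma,H)$. Counting pairs (representation, fixed coset) gives
$$\sum_{\rho\in\mathcal S}\phi_H(\rho)=[G_r:H]\,|\mathcal S_H|.$$
An absolutely irreducible representation has $|G_r|/(q-1)$ conjugates. Summing Lemma 3 over $\mathcal S$ therefore gives
$$\#\{\text{absolutely irreducible classes in }\mathcal S\}=\sum_Hc_H\,\frac{|\mathcal S_H|}{h_H}.\tag{2}$$

### 2.2. Roots of the identity

**Lemma 4.** *If $j$ divides $q-1$, the equation $A^j=1$ has $j\,\nu_H(j)$ solutions in $H$.*

*Proof.* A solution in $G_r$ is an unordered decomposition of $V$ into nonzero eigenspaces, labelled by distinct $j$-th roots of unity. It lies in $H$ exactly when the projectors of the decomposition lie in the algebra of $H$. It therefore suffices to show that there are $\alpha_H$ such decompositions with two summands and $\beta_H$ with three.

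- **$C_r$.** There are none, because a field has no nontrivial idempotents.
- **$G_2,B_2,T_2$.** There are $q(q+1)/2$ pairs of distinct lines. Of these, $q$ contain $\langle e_1\rangle$, and one is the pair of axes.
- **$G_3$.** There are $t\cdot q^2$ decompositions $\ell\oplus\pi$ into a line and a plane. There are $t(q^2+q)q^2/6$ decompositions into three lines.
- **$P$.** The line $\ell_0$ must lie in a summand. For $\ell\oplus\pi$, either $\ell=\ell_0$, in $q^2$ ways, or $\pi\supset\ell_0$, in $(q+1)q^2$ ways. For three lines there are $(q^2+q)q^2/2$ ways. The case of $P'$ is dual.
- **$B_3$.** In addition, $\pi_0$ must contain all summands but one. For $\ell\oplus\pi$, either $\ell=\ell_0$, or $\pi=\pi_0$, or $\ell_0\ne\ell\subset\pi_0$ and $\ell_0\subset\pi\ne\pi_0$. Each case occurs in $q^2$ ways. Three lines consist of $\ell_0$, another line in $\pi_0$ and a line outside $\pi_0$, giving $q\cdot q^2$ ways.
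- **$L,L',T_3$.** These are $H\times k^\times$ for $H=G_2,B_2,T_2$. The extra factor multiplies the number of solutions by $j$, which turns $(\alpha,0)$ into $(2\alpha+1,\alpha)$. ∎

### 2.3. Absolutely irreducible representations of $\Gamma$

**Lemma 5.** *The number of classes of absolutely irreducible representations of $\Gamma$ over $k$ is*

(a) *$rJ_r$ in dimension $r$ with trivial determinant;*

(b) *$(q-1)^d(J_2+\delta K)$ in dimension $2$ with arbitrary determinant.*

*Proof.* By Schur's lemma, $z$ acts as a scalar in any such representation. When $z$ acts as a scalar, the relations put no condition on the images of the $f_i$.

(a) Let $\mathcal S$ consist of all $\rho$ with $\rho(z)$ scalar and $\det\rho=1$. Then $|\mathcal S_H|=|Z|\,h_H^{d-1}$, where
$$Z=\{(A,B)\in H^2: A^n=B^m\text{ is scalar},\ \det A=\det B=1\}.$$
Let $Y=\{(A,B)\in H^2:A^n=B^m=1\}$. We count in two ways the triples $(A,B,\gamma)\in Y\times k^\times$ with $(\gamma^mA,\gamma^nB)\in Z$.

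- Fix a point of $Y$. By coprimality, $(\det A,\det B)=(\theta^m,\theta^n)$ for a unique $\theta$ with $\theta^{mn}=1$. The condition on $\gamma$ is $\gamma^r\theta=1$, which has $r$ solutions.
- Fix a point of $Z$, with scalar $\zeta$. Then $\zeta^r=1$. The condition on $\gamma$ is $\gamma^{mn}=\zeta$, which has $mn$ solutions.

All these solutions lie in $k$, because $rmn$ divides $q-1$. Hence $mn|Z|=r|Y|$, and Lemma 4 gives $|Z|=r\,\nu_H(n)\nu_H(m)$. Now apply (2).

(b) Let $\mathcal S$ consist of all $\rho$ with $\rho(z)$ scalar. Let $\bar\nu_H(j)$ be the number of solutions of $\bar A^j=1$ in $H/k^\times$. The homomorphism $(x,y)\mapsto x^ny^{-m}$ maps $(k^\times)^2$ onto $k^\times$. So each pair with $\bar A^n=\bar B^m=1$ has exactly $q-1$ lifts with $A^n=B^m$. Thus
$$\frac{|\mathcal S_H|}{h_H}=(q-1)^d\,\bar\nu_H(n)\,\bar\nu_H(m)\,h_H^{d-2}.$$

Let $j\in\{n,m\}$. A solution $\bar A\ne1$ is semisimple, so it lies in a unique maximal torus $k[A]^\times/k^\times\subset H/k^\times$. There are two kinds of tori.

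- The $\alpha_H$ split tori are cyclic of order $q-1$. Each contains $j-1$ solutions other than $1$.
- The nonsplit tori are cyclic of order $q+1$. Each contains $\gcd(j,2)-1$ solutions other than $1$. Their number $\varepsilon_H$ is $(q^2-q)/2,\,0,\,0,\,1$ for $H=G_2,B_2,T_2,C_2$.

Hence $\bar\nu_H(m)=\nu_H(m)$ and $\bar\nu_H(n)=\nu_H(n)+\delta\varepsilon_H$. Now apply (2). ∎

### 2.4. Adding the reducible representations

Since $k$ is finite, classes of semisimple representations over $k$ correspond bijectively to Frobenius-stable classes of semisimple representations over $\bar k$. Those of dimension $r$ and trivial determinant are of three kinds.

1. *Irreducible representations.* There are $rJ_r$, by Lemma 5(a).

2. *For $r=3$, sums $W\oplus(\det W)^{-1}$ with $W$ irreducible of dimension 2.* The sum is Frobenius-stable exactly when $W$ is. There are $(q-1)^d(J_2+\delta K)$, by Lemma 5(b).

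3. *Sums of characters.* These are the Frobenius-stable $S_r$-orbits of tuples $\chi=(\chi_1,\dots,\chi_r)$ of characters $\mathbb Z^d\to\bar k^\times$ with product 1. Each stable orbit accounts for exactly $r!$ pairs $(\chi,w)$ with $w\in S_r$ and $\chi^q=w\chi$. If $w$ has cycle lengths $l_i$, such a $\chi$ is a homomorphism from $\mathbb Z^d$ to the kernel of the surjective norm map $\prod_ik_{l_i}^\times\to k^\times$. The number of stable orbits is therefore
$$\frac1{r!}\sum_{w\in S_r}\left(\frac{\prod_i(q^{l_i}-1)}{q-1}\right)^d.$$
This gives the first two terms of $E_2$ and the first three terms of $E_3$.

The totals are the expressions in Theorem 1. They are visibly polynomials when $d\ge2$. When $d=1$ they lie in $\mathbb Q(q)$ and take integer values at infinitely many integers, so they are again polynomials. The counting theorem, with $M=6mn$, completes the proof of Theorem 1. ∎

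## 3. Comparison with the formulas of [GMM]

We now prove Proposition 2. Put $N=mn$ and $\xi=(m-1)(n-1)$. Let $E_r^0$ be the formula of Theorem 1 with $(n,m)$ replaced by $(N,1)$.

### 3.1. Rank 2

Collect $\tilde E_2$ as a combination of the powers $h_H^{d-2}$ for $H=G_2,B_2,T_2,C_2$. The coefficients are, in order,
$$\tfrac12\xi(q-2)(q^3-q)+2\nu_{G_2}(N),\qquad -2\nu_{B_2}(N),\qquad N+\tfrac12(q-1)^2,\qquad \tfrac12(q+1)^2-1 .$$
Thus
$$\tilde E_2=E_2^0+\tfrac12\xi(q-2)(q^3-q)^{d-1}.$$
In rank 2 we have $\nu_H(n)\nu_H(m)-\nu_H(N)=\xi\,\alpha_H(\alpha_H-1)$. So Theorem 1 gives
$$E_2=E_2^0+\tfrac12\xi(q+2)(q^3-q)^{d-1}-2\xi(q^2-q)^{d-1}.$$
Subtracting proves Proposition 2(a).

**What the difference counts.** Suppose that an absolutely irreducible $\mathrm{SL}_2$-representation restricts to a nonsplit extension on $\langle a,b\rangle$. Then $a,b$ act on their invariant line by $\theta^m,\theta^n$, where $\theta^{2mn}=1$ and $\theta^{2m}\ne1\ne\theta^{2n}$. There are $2\xi$ such $\theta$. Each gives one nonsplit pair $(A,B)$ up to conjugacy, and that pair has scalar centralizer. The images of the $f_i$ are then arbitrary in $\mathrm{SL}_2(k)$, provided that they do not all preserve the line. The number of these classes is exactly $E_2-\tilde E_2$. They lie in none of the strata of [GMM, §4].

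**A direct check.** For $(n,m,d)=(2,3,2)$,
$$E_2=q^4+2q^3+q^2-3q+6,\qquad \tilde E_2=q^4-2q^3+5q^2-3q+6.$$
The sign of the $q^3$ term in the count can be found without our lemmas. Only $O(q^2)$ semisimple classes fail to be absolutely irreducible. An absolutely irreducible triple $(A,B,F)$ in $\mathrm{SL}_2(k)$ has $A^2=B^3=\pm1$, and only $O(q^5)$ such triples have $A$ or $B$ scalar. The others have $\operatorname{tr}A=0$ and $\operatorname{tr}B=1$.

There are $(q^2+q)^2(q^3-q)$ triples with these traces. All of them define representations, and only $O(q^5)$ have a common eigenline. Dividing by $|\mathrm{PGL}_2(k)|=q^3-q$ gives $q^4+2q^3+O(q^2)$ classes, in agreement with $E_2$.

### 3.2. Rank 3

Write $\tilde E_3=U_1+U_2+U_3+R$, where $U_1,U_2,U_3$ are the first three printed summands. The remainder $R$ begins with $3(q^8-q^6-q^5+q^3)^{d-2}$. We first show that $R=E_3^0$.

Put $\sigma=(q-1)(q-3N-1)$ and collect $R$ as a combination of powers $h^{d-2}$. The terms with $h=q^2(q-1)^2$ cancel. For the other bases $h$, the coefficient is the sum of the entries in the row below, each multiplied by its column heading.

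| $h$ | $3$ | $3(N-1)$ | $3(N-1)(N-2)$ | $\sigma$ | $1$ |
|---|---|---|---|---|---|
| $h_H$, for $H=G_3,P,P',B_3$ | $c_H$ | $c_H\alpha_H$ | $c_H\beta_H$ | $0$ | $0$ |
| $h_L$ | $q$ | $qt$ | $q^2(q+1)/2$ | $\nu_{G_2}(N)$ | $\delta q(q-1)^3/2$ |
| $h_{L'}$ | $-q$ | $-q(2q+1)$ | $-q^2$ | $-\nu_{B_2}(N)$ | $0$ |
| $(q-1)^2$ | $q(q+1)/6$ | $q(q+1)/2$ | $q(q+1)/6$ | $Nq/2+(q-1)^2/6$ | $N^2(q-1)^2$ |
| $q^2-1$ | $q(q-1)/2$ | $q(q-1)/2$ | $0$ | $q/2$ | $(q-1)^2(q^2+q-\delta)/2$ |
| $t$ | $q(q+1)/3$ | $0$ | $0$ | $0$ | $t(t-3)/3$ |

With $\tau=3Nq+\sigma=3N+(q-1)^2$, the six row totals are
$$3c_H\nu_H(N),\qquad \tau\nu_{G_2}(N)+\tfrac\delta2q(q-1)^3,\qquad-\tau\nu_{B_2}(N),$$
$$N^2+\tfrac N2(q-1)^2+\tfrac16(q-1)^4,\qquad\tfrac12(q-1)^2(q^2+2q-\delta),\qquad\tfrac13t^2-1.$$
These are the coefficients of $E_3^0$. So $R=E_3^0$, and the printed formula is repaired by replacing $U_1+U_2+U_3$ with $E_3-E_3^0$.

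Put $\eta=\xi(m+n-4)$ and $\omega=\xi(m-2)(n-2)$. The first printed summand is
$$U_1=(q^8-2q^6+q^4)^{d-1}I,\qquad I=\tfrac{\omega}{12}(q^4+4q^3-9q^2-3q+12)+\tfrac\eta2(q^2-3q+3).$$

**Case $\min(n,m)=1$.** Here $U_1=U_2=U_3=0$ and $E_3=E_3^0$. Hence $\tilde E_3=E_3$.

**Case $d=1$.** Table 1 gives
$$\sum_H\frac{c_H}{h_H}\big(1,\alpha_H,\beta_H,\alpha_H^2,\alpha_H\beta_H,\beta_H^2\big)=\Big(0,\,0,\,0,\,0,\ \tfrac{q^2-3q+3}6,\ \tfrac{q^4+4q^3-9q^2-3q+12}{36}\Big),$$
so $3J_3=I$. Also $J_2=\xi(q-2)/4$ and $K=(m-1)q/4$. Hence $E_3^0=q^2$ and
$$E_3=q^2+I+\Big\lfloor\frac{m-1}2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor(q-1)(q-2)+\frac\delta2(m-1)(q-1)^2 .$$
The formula $\tilde E_3$ is the same with the last term doubled. So it is correct exactly when $\delta(m-1)=0$. Our last term agrees with [MP, Theorem 1.1], which for even $n$ gives $(m-1)/2$ extra components, each with E-polynomial $(q-1)^2$.

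**Case $n,m,d\ge2$.** Modulo terms of degree at most $8d-8$, we have
$$\tilde E_3\equiv U_1,\qquad E_3\equiv\big(3\omega\beta_{G_3}^2+3\eta\,\alpha_{G_3}\beta_{G_3}\big)(q^8-q^6-q^5+q^3)^{d-2}.$$
Here
$$3\beta_{G_3}^2=\tfrac1{12}(q^{12}+4q^{11}+8q^{10}+\cdots),\qquad 3\alpha_{G_3}\beta_{G_3}=\tfrac12(q^{10}+3q^9+\cdots).$$
The coefficient of $q^{8d-6}$ in $E_3-\tilde E_3$ is therefore $\omega(d+17)/12$. If $\omega=0$, then $n=2$ and $m\ge3$, and the coefficient of $q^{8d-7}$ is $3\eta>0$. In either case $E_3\ne\tilde E_3$. This proves Proposition 2(b). ∎

## References

[AC] E. Aycart-Maldonado and A. Calleja, *A topological quantum field theory for representation varieties of torus links*, arXiv:2610.23644.

[BH] D. Baraglia and P. Hekmati, *Arithmetic of singular character varieties and their E-polynomials*, Proc. London Math. Soc. (3) 114 (2017), 293–332; arXiv:1602.06996.

[GM] Á. González-Prieto and V. Muñoz, *Representation varieties of twisted Hopf links*, arXiv:2202.07090.

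[GMM] Á. González-Prieto, J. Martínez and V. Muñoz, *Character varieties of torus links*, arXiv:2402.12286.

[HR] T. Hausel and F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, with an appendix by N. M. Katz, Invent. Math. 174 (2008), 555–624.

[Ko] F. Korthauer, *Arithmetic representation growth of virtually free groups*, arXiv:2201.12319.

[M] V. Muñoz, *The SL(2,C)-character varieties of torus knots*, Rev. Mat. Complut. 22 (2009), 489–497.

[MP] V. Muñoz and J. Porti, *Geometry of the SL(3,C)-character variety of torus knots*, Algebr. Geom. Topol. 16 (2016), 397–426; arXiv:1409.4784.

[MR] S. Mozgovoy and M. Reineke, *Arithmetic of character varieties of free groups*, Internat. J. Math. 26 (2015); arXiv:1402.6923.
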